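\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[letterpaper,margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\bG}{\mathbf{G}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\Res}{\mathrm{Res}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\eps}{\varepsilon}

\title{A short proof of the base change fundamental lemma\\ for principal series blocks}
\author{Claude}
\date{Autonomous unpublished manuscript}

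\begin{document}
\maketitle

\begin{abstract}
Let $G$ be an unramified group over a $p$-adic field. S.~Li proved that a central element of the Hecke algebra of a principal series block, of any depth, is associated with its image under base change. We give a shorter proof. It shows that every Bernstein element, central or not, is associated with the Bernstein element of its norm. For contracting elements this is a brief computation. The general case follows because, on a global form of the group that is compact at infinity, the discrepancy satisfies a linear recurrence which can be run backwards. No descent formula, character theory or ``local data'' is used.
\end{abstract}

\tableofcontents

\section{Introduction}

Fix a finite extension $F$ of $\mathbb{Q}_p$, its unramified extension $F_r$ of degree $r$, and a generator $\theta$ of $\Gal(F_r/F)$. Let $G$ be an unramified connected reductive group over $F$. We write $G_r=G(F_r)$, and likewise for other groups. The map $N\delta=\delta\theta(\delta)\cdots\theta^{r-1}(\delta)$ gives rise to Kottwitz's norm $\mathscr{N}$, which sends stable $\theta$-conjugacy classes of $G_r$ to stable classes of $G(F)$ \cite{Ko82}. Stable orbital integrals, twisted or not, are as in \cite{Ko86}.

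\begin{defn}\label{associated}
Functions $\phi\in C_c^\infty(G_r)$ and $f\in C_c^\infty(G(F))$ are \emph{associated} if, for each semisimple $\gamma\in G(F)$,
\[
\SO_\gamma(f)=\begin{cases}\SO_{\delta\theta}(\phi)&\text{if }\gamma=\mathscr{N}\delta,\\ 0&\text{if $\gamma$ is not a norm.}\end{cases}
\]
\end{defn}

Kottwitz \cite{Ko86} showed that the units of the spherical Hecke algebras are associated. Clozel \cite{Cl90} and Labesse \cite{La90} extended this to all spherical functions. Haines treated the centers of parahoric Hecke algebras \cite{Ha09} and of depth-zero principal series blocks \cite{Ha12}, and conjectured a version for the whole stable Bernstein center \cite{Ha14}. Li \cite{Li26} then removed the restriction on the depth. For local function fields, see \cite{BI26,Ji26}. Our aim is a simpler proof of Li's theorem.

We need some notation to state it. Let $B=TU$ be a Borel subgroup of $G$ over $F$, let ${}^0T$ be the maximal compact subgroup of $T(F)$, and let ${}^0\chi$ be a smooth character of ${}^0T$. Let $(J,\rho)$ and $(J_r,\rho_r)$ be covers of $({}^0T,{}^0\chi)$ and $({}^0T_r,{}^0\chi\circ N)$ in the sense of Bushnell and Kutzko \cite{BK98}, with $J_r$ stable under $\theta$. They are types for the corresponding principal series blocks. Let $\mathcal{Z}(G,\rho)$ and $\mathcal{Z}(G_r,\rho_r)$ be the centers of their Hecke algebras $\mathcal{H}(G,\rho)$ and $\mathcal{H}(G_r,\rho_r)$. Haar measures give $J$ and $J_r$ volume one. The base change homomorphism
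\[
b_r:\mathcal{Z}(G_r,\rho_r)\longrightarrow\mathcal{Z}(G,\rho)
\]
is characterized as follows: for each character $\xi$ of $T(F)$ extending ${}^0\chi$, the element $b_r\phi$ acts on $i_B^G(\xi)^\rho$ by the scalar by which $\phi$ acts on $i_{B_r}^{G_r}(\xi\circ N)^{\rho_r}$. Induction is normalized.

\begin{thm}\label{main}
Every $\phi\in\mathcal{Z}(G_r,\rho_r)$ is associated with $b_r\phi$.
\end{thm}

\begin{rmk}
Li assumes that $p$ does not divide the order of the absolute Weyl group, and uses types that come from the construction of Kim and Yu. These are covers by \cite[Theorem 7.5]{KY17}, and his $J_r$ is $\theta$-stable because it is defined by a Galois-invariant function on the roots. So Theorem \ref{main} contains the main theorem of \cite{Li26}. The construction of types is needed to state that theorem, and we do not repeat it. Our proof applies to any covers as above and makes no assumption on $p$.
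\end{rmk}

A cover comes with a homomorphism $t\mapsto E_t$ from $T(F)$ to $\mathcal{H}(G,\rho)^\times$, whose values are the Bernstein elements (\S\ref{sec:bernstein}). Write $E_{r,u}$, for $u\in T_r$, for those of $G_r$. Central elements are linear combinations of Bernstein elements, and Theorem \ref{main} follows at once from a stronger statement.

\begin{thm}\label{bernstein}
For every $u\in T_r$, the functions $E_{r,u}$ and $E_{Nu}$ are associated.
\end{thm}

The proof has two steps. If $u$ contracts $U$, the assertion follows by cyclically permuting the factors of an Iwahori decomposition. For general $u$, we take a contracting $s$ and consider $s^nu$ for $n\in\mathbb{Z}$. We measure the failure of the theorem for $s^nu$ by a difference $d_n$ of two sums over the rational points of a global group that is compact at infinity. The Bernstein element of $s$ acts invertibly on a finite-dimensional space of automorphic functions, so $d_n$ satisfies a linear recurrence with nonzero constant term. Since $d_n=0$ for large $n$, also $d_0=0$.

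The proofs in \cite{Ha12,Li26} descend to Levi subgroups, treat non-norms separately, modify the center, and then compare twisted characters by means of ``local data'' extracted from the simple trace formula. In positive depth the descent takes a long computation with commutators of root groups \cite[\S6]{Li26}, and the local data are quoted from work of Jiang. None of these steps occurs here, and the global comparison is proved in full. We quote only basic facts on covers and the Bernstein center, Kottwitz's theorem on hyperspecial units, the two usual reductions in \S\ref{sec:standard}, and the classical arithmetic results in \S\ref{sec:facts}.

Several ideas are borrowed. Starting from contracting elements and extrapolating is Labesse's method \cite{La90}, which is also the last step of \cite{Ha12,Li26}. The global comparison goes back to \cite{Cl90}, and the use of an auxiliary elliptic place to remove endoscopy appears in \cite{Ko88,Cl90,La99}. The Hasse principle in Lemma \ref{stabilization} is a case of a theorem of Borovoi \cite{Bo93}. Pushing measures to the adjoint quotient is the viewpoint of \cite{FLN10}. Theorem \ref{bernstein} is a counterpart, for test functions, of the compatibility of character identities with Jacquet modules (compare \cite{Hi04}). A different route to fundamental lemmas for Hecke algebras, through the much deeper spectral transfer theorem, is taken in \cite{LMW}. The simplification here comes from treating one Bernstein element at a time, on one coset of a simply connected group, with a compact form at infinity.

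Section \ref{sec:notation} restates association as an equality of measures. Section \ref{sec:bernstein} deduces Theorem \ref{main} from Theorem \ref{bernstein}, and Section \ref{sec:reduction} passes to cosets of a simply connected group. Section \ref{sec:local} constructs the local pairs that we need. Section \ref{sec:global} contains the global argument, and Section \ref{sec:end} concludes.

\section{Basic notations}\label{sec:notation}

\subsection{Measures and cosets}\label{sec:cosets}

Apart from invariant measures, all measures are compactly supported. Convolution is written as juxtaposition, and $[g]$ is the point mass at $g$. A \emph{smooth measure} on a group, or on a coset of it, is a test function times an invariant measure. We regard test functions as smooth measures. Their orbital integrals then depend only on a Haar measure on the stabilizer.

In this section $k$ is a field of characteristic zero, and $k'$ is a cyclic \'etale $k$-algebra of degree $r$ with generator $\theta$. Let $\bG$ be a connected reductive $k$-group whose derived group $\bH$ is simply connected, and let $\bT$ be a maximal $k$-torus. Let $c:\bG\to\fc=\operatorname{Spec}k[\bG]^{\bG}$ be the adjoint quotient. Since $\theta(N\delta)=\delta^{-1}(N\delta)\delta$, the map $c_r=c\circ N:\Res_{k'/k}\bG\to\fc$ is defined over $k$.

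Given $u\in\bT(k')$, put
\[
t=Nu,\qquad R=\Res_{k'/k}\bH,\qquad X=\bH t,\qquad Y=Ru .
\]
The group $\bH$ acts on $X$ by conjugation, and $R$ acts on $Y$ by $\delta\cdot x=x^{-1}\delta\theta(x)$. Thus $X$ is the case $r=1$ of $Y$, with $t$ in place of $u$. Over $\bar k$ we have $R=\bH^r$ and $Y=\prod_{i=0}^{r-1}\bH u_i$, and the action is $(\delta_i)\cdot(x_i)=(x_i^{-1}\delta_ix_{i+1})$, with indices modulo $r$. The isomorphism
\begin{equation}\label{product}
Y\xrightarrow{\ \sim\ }X\times\prod_{i=1}^{r-1}\bH u_i,\qquad(\delta_i)\longmapsto(\delta_0\cdots\delta_{r-1},\delta_1,\dots,\delta_{r-1})
\end{equation}
identifies $c_r$ with the map $c$ on the first factor.

``Regular'' will mean regular semisimple. Let $\fc_X$ be the image of the regular elements of $X$. It is a smooth variety, and both $c|_X$ and $c_r|_Y$ are smooth over it. For $a\in\fc_X(k)$, the fibers $X_a$ and $Y_a$ are homogeneous spaces of $\bH$ and $R$. The stabilizers of their geometric points are maximal tori of $\bH_{\bar k}$ (via $x\mapsto x_0$ in the case of $Y_a$). Being commutative, they are all canonically identified with one $k$-torus $S_a$; see \cite[\S5]{Ko82}. If $\bG$ is quasi-split, the existence of the norm map says that
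\begin{equation}\label{norm}
Y_a(k)\neq\emptyset\ \Longrightarrow\ X_a(k)\neq\emptyset .
\end{equation}

\subsection{Matching}

Suppose that $k$ is a local field.

\begin{defn}
Measures $\phi$ on $\bG(k')$ and $f$ on $\bG(k)$ \emph{match} if $(c_r)_*\phi=c_*f$.
\end{defn}

Fix a Haar measure on $S_a(k)$. For a smooth measure $\phi$ on $Y(k)$, let $\SO_a(\phi)$ be the sum of its orbital integrals over the $R(k)$-orbits in $Y_a(k)$. Define $\SO_a(f)$ in the same way for a smooth measure $f$ on $X(k)$. An empty sum is zero.

\begin{lemma}\label{dictionary}
Let $\eta$ be a nowhere vanishing top form on an open subset of $\fc_X$. On this subset, $(c_r)_*\phi$ and $c_*f$ have continuous densities with respect to $|\eta|$. At $a$ they equal $\Delta(a)\SO_a(\phi)$ and $\Delta(a)\SO_a(f)$, for one and the same $\Delta(a)>0$, and each orbit contributes $\Delta(a)$ times its orbital integral. Consequently, $\phi$ and $f$ match if and only if $\SO_a(\phi)=\SO_a(f)$ for all $a\in\fc_X(k)$.

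The same holds with $\bG$ in place of $\bH$. In particular, if $\bG$ is quasi-split and $k'$ is a field, smooth measures on $\bG(k')$ and $\bG(k)$ match if and only if they satisfy Definition \ref{associated} at all regular $\gamma$.
\end{lemma}

\begin{proof}
Choose invariant top forms $\eta_H,\eta_R,\eta_S$ on $\bH,R,S_a$, and transport the first two to forms $\eta_X,\eta_Y$ on $X,Y$. Since $c$ and $c_r$ are submersions over $\fc_X(k)$, the densities are continuous, and they are obtained by integrating over the fibers against $|\eta_X/\eta|$ and $|\eta_Y/\eta|$. These forms on the fibers are invariant, so $\eta_X/\eta=\kappa\,\eta_H/\eta_S$ on $X_a$ and $\eta_Y/\eta=\kappa'\,\eta_R/\eta_S$ on $Y_a$, for nonzero constants $\kappa,\kappa'$.

We claim that $\kappa'=\pm\kappa$. This can be checked over $\bar k$, and we may rescale $\eta_R$ to be the product of $r$ copies of $\eta_H$. The map \eqref{product} preserves the invariant forms. In its coordinates, the orbit map of $\delta$ is
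\[
(x_i)\longmapsto\bigl(x_0^{-1}(\delta_0\cdots\delta_{r-1})x_0,\ x_1^{-1}\delta_1x_2,\ \dots,\ x_{r-1}^{-1}\delta_{r-1}x_0\bigr).
\]
The first entry is the orbit map for $X_a$. For fixed $x_0$, the other entries form a triangular change of the variables $x_{r-1},\dots,x_1$, of Jacobian $\pm1$. This proves the claim. The criterion for matching follows, because the preimages of $\fc_X(k)$ have full measure. The proof for $\bG$ is identical, and the last assertion uses \eqref{norm}.
\end{proof}

\section{Bernstein elements and the base change homomorphism}\label{sec:bernstein}

\subsection{Bernstein elements}

Let $\bar B=T\bar U$ be opposite to $B$, and put $J^+=J\cap U(F)$ and $J^-=J\cap\bar U(F)$. Call $t\in T(F)$ \emph{positive} if $tJ^+t^{-1}\subset J^+$ and $t^{-1}J^-t\subset J^-$. Call it \emph{contracting} if, in addition, $|\alpha(t)|<1$ for every positive absolute root $\alpha$. If $s$ is contracting and $t$ is arbitrary, then $s^nt$ is contracting for large $n$.

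Let $e$ be the idempotent measure $\rho^{-1}(j)\,dj$ on $J$; it is the unit of $\mathcal{H}(G,\rho)$. The definition of a cover \cite[8.1]{BK98} gives the following.
\begin{itemize}
\item[(C1)] $J=J^-\,{}^0T\,J^+$, and $\rho$ is a character, trivial on $J^\pm$ and equal to ${}^0\chi$ on ${}^0T$.
\item[(C2)] For some contracting $t$, the element $e[t]e$ is invertible in $\mathcal{H}(G,\rho)$.
\end{itemize}
Let $e^\pm$ be the Haar probability measures on $J^\pm$, and let $e^0={}^0\chi^{-1}(m)\,dm$ on ${}^0T$. By (C1), $e=e^+e^0e^-=e^-e^0e^+$, and $e^0$ commutes with $e^\pm$. For positive $t$ and $t'$ we get
\[
(e[t]e)(e[t']e)=e[t]e^+e^0e^-[t']e=e[tt']e .
\]
In the monoid of positive elements, every element divides a power of the one in (C2). So $e[t]e$ is invertible for all positive $t$, and $t\mapsto e[t]e$ extends uniquely to a homomorphism
\[
T(F)\longrightarrow\mathcal{H}(G,\rho)^\times,\qquad t\longmapsto E_t .
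\]
A subscript $r$ marks the corresponding objects over $F_r$.

\subsection{The center}

An element $\phi\in\mathcal{Z}(G,\rho)$ has the form $ze$, with $z$ in the Bernstein center \cite[4.3, 8.3]{BK98}. The scalar $z(\xi)$ by which $z$ acts on $i_B^G(\xi)$ is a regular function of $\xi$. So there are finitely many $\lambda_i\in\mathbb{C}$ and $t_i\in T(F)$ with
\begin{equation}\label{expansion}
z(\xi)=\sum_i\lambda_i\,(\delta_B^{1/2}\xi)(t_i)\qquad\text{for all $\xi$ extending ${}^0\chi$},
\end{equation}
where $\delta_B$ is the modulus character.

\begin{lemma}\label{center}
If \eqref{expansion} holds, then $\phi=\sum_i\lambda_iE_{t_i}$.
\end{lemma}

\begin{proof}
Let $V$ be a smooth representation, let $v\in V^\rho$, and let $\bar v$ be its image in the coinvariants $V_U$. For positive $t$ we have $E_tv=e^+[t]v$. Hence $\overline{E_tv}=t\bar v$, first for positive $t$ and then for all $t$. If $\bar v=0$, then $v$ is killed by averaging over a large compact subgroup of $U(F)$. So $E_tv=0$ when $t$ is a high power of a contracting element, and $v=0$. Thus $v\mapsto\bar v$ is injective.

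By \cite[\S2.4]{BDK86}, $z$ acts on the normalized Jacquet module $\delta_B^{-1/2}\otimes V_U$ as the element $\xi\mapsto z(\xi)$ of the Bernstein center of $T(F)$. Since ${}^0T$ acts on $\bar v$ by ${}^0\chi$, this gives $\overline{\phi v}=\sum\lambda_it_i\bar v$. Therefore $\phi v=\sum\lambda_iE_{t_i}v$. Now take the regular representation and $v=e$.
\end{proof}

\begin{proof}[Proof that Theorem \ref{bernstein} implies Theorem \ref{main}]
Let $\phi\in\mathcal{Z}(G_r,\rho_r)$, and choose an expansion \eqref{expansion} for it, with coefficients $\lambda_i$ and elements $u_i\in T_r$. Since $\delta_{B_r}=\delta_B\circ N$, the $\lambda_i$ and $Nu_i$ give an expansion for $b_r\phi$. By Lemma \ref{center}, $\phi=\sum\lambda_iE_{r,u_i}$ and $b_r\phi=\sum\lambda_iE_{Nu_i}$.
\end{proof}

\section{Reduction steps}\label{sec:reduction}

\subsection{Two standard reductions}\label{sec:standard}

Let $F'/F$ be a finite unramified extension that contains $F_r$ and splits $G$. Choose a $z$-extension $\pi:\tilde G\to G$ whose kernel is a product of copies of $\Res_{F'/F}\mathbb{G}_m$. Thus $\tilde G$ is unramified, and its derived group $H$ is simply connected. We use two published facts, valid for arbitrary smooth measures $\tilde\phi$ on $\tilde G_r$ and $\tilde f$ on $\tilde G(F)$.
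\begin{itemize}
\item[(R1)] If $\tilde\phi$ and $\tilde f$ satisfy Definition \ref{associated} at all regular $\gamma$, they are associated \cite[Proposition 7.2]{Cl90}.
\item[(R2)] If $\tilde\phi$ and $\tilde f$ are associated, so are $\pi_*\tilde\phi$ and $\pi_*\tilde f$ \cite[Lemma 5.3.1]{Ha09}.
\end{itemize}
The first is the usual argument with Shalika germs. When $\gamma$ is not a norm, $c(\gamma)$ lies outside the compact set $c_r(\supp\tilde\phi)$, and (R1) is just the stability of $\SO_\gamma$ \cite[\S3]{Ko88}.

\subsection{Passing to cosets of the derived group}

Put $\tilde T=\pi^{-1}(T)$ and $T_H=\tilde T\cap H$, and identify $U$ and $\bar U$ with subgroups of $H$. The map $\pi$ sends $\tilde T(F)$ onto $T(F)$ and ${}^0\tilde T$ onto ${}^0T$. Call $t\in\tilde T(F)$ positive or contracting if $\pi(t)$ is. Contracting elements exist in $T_H(F)$: evaluate a large multiple of the sum of the positive coroots at a uniformizer. Put
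\[
J_H=H(F)\cap\pi^{-1}(J)=J^-\,{}^0T_H\,J^+ .
\]
Let $e_H$ and $\tilde e^0$ be the idempotents on $J_H$ and ${}^0\tilde T$ defined by the characters $\rho\circ\pi$ and ${}^0\chi\circ\pi$.

\begin{lemma}\label{lift}
There are smooth measures $D_t$ on $H(F)t$, for $t\in\tilde T(F)$, such that:
\begin{itemize}
\item[(a)] $D_tD_{t'}=D_{tt'}$;
\item[(b)] $D_t=e_H[t]e_H$ for positive $t$; in particular $D_1=e_H$, and $D_{tm}=D_t[m]$ for all $t$ and all $m\in{}^0\tilde T$;
\item[(c)] $D_t\tilde e^0$ is a smooth measure on $\tilde G(F)$, and $\pi_*(D_t\tilde e^0)=E_{\pi(t)}$.
\end{itemize}
\end{lemma}

\begin{proof}
The subgroup $G^1=\pi(H(F))\,{}^0T$ contains $J$ and is normalized by $T(F)$. We claim that $E_{\pi(t)}$ is supported on $G^1\pi(t)$. This is clear for positive $t$. If $s\in T_H(F)$ is contracting, the restriction of $E_{\pi(s)}^{-1}$ to $G^1$ is again an inverse of $E_{\pi(s)}$, so it equals $E_{\pi(s)}^{-1}$. The claim follows, since $s^nt$ is positive for large $n$.

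The map $H(F)t/J_H\to G^1\pi(t)/J$ is bijective. So $\mu\mapsto\pi_*(\mu)e$ is a bijection from the measures on $H(F)t$ with $\mu e_H=\mu$ to the measures on $G^1\pi(t)$ with $\nu e=\nu$; it sends $[x]e_H$ to $[\pi(x)]e$. Let $D_t$ be the preimage of $E_{\pi(t)}$. Parts (a) and (b) follow from
\[
\pi_*(D_tD_{t'})e=\pi_*(D_t)\,e\,E_{\pi(t')}=E_{\pi(tt')},\qquad
\pi_*(e_H[t]e_H)e=e^+e^-[\pi(t)]e=e[\pi(t)]e .
\]
Part (c) holds because $J_H\,{}^0\tilde T$ is open in $\tilde G(F)$ and $\pi_*(e_H\tilde e^0)=e$.
\end{proof}

Matching below refers to the group $\tilde G$. The rest of the paper proves the following statement.

\begin{prop}\label{key}
For every $u\in\tilde T_r$, the measures $D_{r,u}$ and $D_{Nu}$ match.
\end{prop}

\begin{proof}[Proof that Proposition \ref{key} implies Theorem \ref{bernstein}]
The norm ${}^0\tilde T_r\to{}^0\tilde T$ is onto, as $\tilde T$ and $F_r/F$ are unramified. So Lemma \ref{lift}(b) gives
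\[
D_{r,u}\tilde e^0_r=\int_{{}^0\tilde T_r}{}^0\chi(\pi Nm)^{-1}D_{r,um}\,dm,\qquad
D_{Nu}\tilde e^0=\int_{{}^0\tilde T_r}{}^0\chi(\pi Nm)^{-1}D_{N(um)}\,dm .
\]
These measures match by the proposition. They are associated by Lemma \ref{dictionary} and (R1). By (R2) and Lemma \ref{lift}(c), so are $E_{r,\pi(u)}$ and $E_{N\pi(u)}$. Finally, $\pi(\tilde T_r)=T_r$.
\end{proof}

\section{Elementary functions and other local pairs}\label{sec:local}

\subsection{Labesse's elementary functions}

\begin{lemma}\label{elementary}
Proposition \ref{key} holds when $u$ and $Nu$ are contracting.
\end{lemma}

\begin{proof}
Let $\eps^0$ be the measure ${}^0\chi(\pi Nm)^{-1}dm$ on ${}^0T_{H,r}$. We show that $(c_r)_*D_{r,u}$ is the image of $\eps^0$ under $m\mapsto c(Nu\cdot Nm)$. The case $r=1$ of this formula computes $c_*D_{Nu}$, and the lemma follows because $N:{}^0T_{H,r}\to{}^0T_H$ is onto.

Work in $\tilde G_r\rtimes\langle\theta\rangle$ and put $\tau=u\theta$. The map $g\theta\mapsto c_r(g)$ is invariant under conjugation by $H_r$. Write $\mu\equiv\mu'$ if two measures on $\tilde G_r\theta$ have the same image under it. Then $\nu\mu\equiv\mu\nu$ for every measure $\nu$ on $H_r$. Since $e_{H,r}$ is $\theta$-invariant,
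\[
D_{r,u}[\theta]=e_{H,r}[\tau]e_{H,r}\equiv[\tau]e_{H,r}.
\]
For $i,j\geq0$, let $\eps_i^-$ and $\eps_j^+$ be the Haar probability measures on $J_i^-=\tau^{-i}J_r^-\tau^i$ and $J_j^+=\tau^jJ_r^+\tau^{-j}$. These groups decrease to $\{1\}$, because $u$ is positive and $\tau^r=Nu$ is contracting. The set
\[
J_i^-\,{}^0T_{H,r}\,J_j^+=\tau^{-i}J_{H,r}\tau^i\cap\tau^jJ_{H,r}\tau^{-j}
\]
is a subgroup of $J_{H,r}$. Let $\eps_{i,j}$ be the idempotent on it defined by $\rho_r\circ\pi$. It is the product of $\eps_i^-$, $\eps^0$ and $\eps_j^+$ in any order. Hence
\begin{align*}
[\tau]\eps_{i,j}&=\eps_{j+1}^+[\tau]\eps^0\eps_i^-\equiv[\tau]\eps^0\eps_i^-\eps_{j+1}^+=[\tau]\eps_{i,j+1},\\
[\tau]\eps_{i,j}&\equiv\eps_i^-[\tau]\eps_j^+\eps^0=[\tau]\eps_{i+1}^-\eps_j^+\eps^0=[\tau]\eps_{i+1,j}.
\end{align*}
Now $\eps_{0,0}=e_{H,r}$, and $\eps_{i,i}\to\eps^0$ weakly as $i\to\infty$. So $D_{r,u}[\theta]\equiv[\tau]\eps^0=[u]\eps^0[\theta]$, as required.
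\end{proof}

\subsection{Unit elements}

In this subsection and the next we use the notation of Section \ref{sec:notation}, with $k$ local.

\begin{lemma}\label{units}
\begin{itemize}
\item[(a)] Suppose that $k=\mathbb{R}$, that $k'=\mathbb{R}^r$, and that $\bH(\mathbb{R})$ is compact. Then the invariant probability measures on $Y(k)$ and $X(k)$ match.
\item[(b)] Suppose that $k$ is $p$-adic and $k'/k$ is unramified, with rings of integers $\cO$ and $\cO'$. Suppose that $\bG$ is reductive over $\cO$ and that $u\in\bG(\cO')$. Then the invariant probability measures on $\bH(\cO')u$ and $\bH(\cO)t$ match.
\end{itemize}
\end{lemma}

\begin{proof}
Write $k'$ as a product of $l$ copies of a field $k''$, permuted cyclically by $\theta$. Then $c_r(\delta)$ is obtained by multiplying the $l$ components of $\delta$ and applying the analogue of $c_r$ for $k''/k$ and $\theta^l$. Multiplication takes invariant probability measures on cosets to the invariant probability measure on the product coset. This proves (a), and reduces (b) to the case where $k'$ is a field.

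In that case the Haar probability measures on $\bG(\cO')$ and $\bG(\cO)$ are associated, by Kottwitz's theorem \cite{Ko86}. So they match. Put $\bG^{\rm ab}=\bG/\bH$. By Lang's theorem, $\bG\to\bG^{\rm ab}$ is onto on $\cO$-points and on $\cO'$-points, and $N:\bG^{\rm ab}(\cO')\to\bG^{\rm ab}(\cO)$ is onto with kernel $\{x^{-1}\theta(x)\}$. For $y\in\bG^{\rm ab}(\cO')$, let $\mu_y$ be the image under $c_r$ of the invariant probability measure on the fiber of $\bG(\cO')$ over $y$. Define $\nu_{Ny}$ likewise, using $c$ and $\bG(\cO)$. Kottwitz's theorem says that
\[
\int(\mu_y-\nu_{Ny})\,dy=0 .
\]
The integrand is weakly continuous in $y$, and twisted conjugation by $\bG(\cO')$ shows that it depends only on $Ny$. It is supported on the fiber of $\fc\to\bG^{\rm ab}$ over $Ny$. Restricting the identity to the preimages of small open subsets of $\bG^{\rm ab}(\cO)$ shows that the integrand vanishes.
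\end{proof}

\subsection{Measures with small support}

\begin{lemma}\label{small}
Let $k$ be $p$-adic, and let $a\in\fc_X(k)$ be such that $X_a(k)$ and $Y_a(k)$ are nonempty. For every sufficiently small compact open neighborhood $\omega$ of $a$, there are matching smooth measures $\phi$ on $Y(k)$ and $f$ on $X(k)$, supported over $\omega$, with the following property. For each $a'\in\omega$, we have $S_{a'}\simeq S_a$, the sets $Y_{a'}(k)$ and $X_{a'}(k)$ are nonempty, and all the orbital integrals of $\phi$ and $f$ over $a'$ have the same nonzero value.
\end{lemma}

\begin{proof}
By Kneser's theorem, $H^1(k,R)=1$. So $R(k)$ has $h=|H^1(k,S_a)|$ orbits on $Y_a(k)$. Choose representatives $\delta_1,\dots,\delta_h$, and identify their stabilizers with $S_a$. For $s\in S_a(k)$ near $1$, the element $s\delta_i$ has the same stabilizer as $\delta_i$. If $\delta_j=\delta_i\cdot x$ with $x\in R(\bar k)$, then $s\delta_j=(s\delta_i)\cdot x$. Hence $s\delta_1,\dots,s\delta_h$ lie in one fiber and represent its orbits, with the same cocycles as before.

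The map $s\mapsto c_r(s\delta_1)=c(s^rN\delta_1)$ is a local isomorphism from $S_a(k)$ to $\fc_X(k)$ at $s=1$. So, for small $\omega$, the preimage of $\omega$ in $Y(k)$ is a disjoint union of $h$ invariant open sets, each meeting every fiber over $\omega$ in exactly one orbit. Since $c_r$ is a submersion there, each of these sets carries a smooth measure with image $1_\omega|\eta|$, for $\eta$ as in Lemma \ref{dictionary}. Let $\phi$ be the sum of these measures, and construct $f$ in the same way. Both have image $h\,1_\omega|\eta|$, and by Lemma \ref{dictionary} all their orbital integrals over $a'$ equal $\Delta(a')^{-1}$.
\end{proof}

\section{The global argument}\label{sec:global}

\subsection{Classical facts}\label{sec:facts}

Let $k$ be a number field with adele ring $\A$, let $R$ be a simply connected semisimple $k$-group, and let $S$ be a $k$-torus.
\begin{itemize}
\item[(A1)] $H^1(k_v,R)=1$ for finite $v$, and $H^1(k,R)\to\prod_{v\mid\infty}H^1(k_v,R)$ is bijective \cite[Theorems 6.4, 6.6]{PR94}.
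\item[(A2)] If $R$ splits at a finite place $w'$, then $R(k)$ is dense in the adelic points away from $w'$ \cite[Theorem 7.12]{PR94}.
\item[(A3)] If $R(k\otimes\mathbb{R})$ is compact, then so is $R(k)\backslash R(\A)$ \cite[Theorem 5.5]{PR94}.
\item[(A4)] If $v$ is unramified in a splitting field of $S$, then $S(k)$ is dense in $S(k_v)$ \cite[Corollaire 3.5]{Sa81}.
\item[(A5)] If $S$ is anisotropic at a finite place $w$, then $H^2(k,S)\to\prod_vH^2(k_v,S)$ is injective, and the map
\[
\ell_S:H^1(k,S)\longrightarrow\bigoplus_{v\neq w}H^1(k_v,S)
\]
is onto with finite kernel.
\end{itemize}
The last fact follows from Tate--Nakayama duality \cite[\S6.3]{PR94}. Indeed, let $\Gamma$ and $\Gamma_w$ be the global and local Galois groups. The kernel on $H^2$ is dual to the locally trivial part of $H^1(k,X^*(S))=(X^*(S)\otimes\mathbb{Q}/\mathbb{Z})^\Gamma$, and this group already injects into its analogue at $w$. The cokernel of $H^1(k,S)\to\bigoplus_vH^1(k_v,S)$ embeds in $X_*(S)_\Gamma$, onto which $H^1(k_w,S)=X_*(S)_{\Gamma_w}$ maps. The kernel of $\ell_S$ is finite because $H^1(k_w,S)$ and the locally trivial part of $H^1(k,S)$ are finite.

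\subsection{A form that is compact at infinity}

\begin{lemma}\label{model}
There are a cyclic extension $k'/k$ of totally real number fields, a place $v_0$ with $k_{v_0}=F$ and $k'\otimes_kk_{v_0}=F_r$, and a reductive $k$-group $\bG$ with a maximal torus $\bT$, such that:
\begin{itemize}
\item[(a)] $(\bG,\bT)$ becomes $(\tilde G,\tilde T)$ at $v_0$;
\item[(b)] $\bG(k_v)$ is compact for every real place $v$;
\item[(c)] $\bT(k')$ is dense in $\tilde T_r$.
\end{itemize}
\end{lemma}

\begin{proof}
Enlarge $F'$, if necessary, so that it splits $\tilde G$. By Krasner's lemma, $F'/F$ is a completion of a Galois extension $K/k$ of totally real fields. Replacing $k$ by the decomposition field, we get $\Gal(K/k)=\Gal(F'/F)$. Let $k'\subset K$ correspond to $F_r$. The Galois action on the based root datum of $\tilde G$ defines a pinned quasi-split $k$-group $(\bG^*,\bT^*)$, split by $K$, which satisfies (a).

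Let $\iota$ be its Chevalley involution. It inverts $\bT^*$ and sends $X_\alpha$ to $-X_{-\alpha}$ for simple $\alpha$. It commutes with pinned automorphisms, so it is defined over $k$. Choose a totally imaginary quadratic extension $L/k$ in which $v_0$ splits, and let $(\bG,\bT)$ be the twist of $(\bG^*,\bT^*)$ by $\Gal(L/k)\to\{1,\iota\}$. Nothing changes at $v_0$. At a real place $\bG^*$ is split, and $\bG(k_v)=\{g\in\bG^*(\mathbb{C}):\iota(\bar g)=g\}$ is the compact real form. Finally, $\bT$ splits over $KL$, in which $v_0$ is unramified, so (A4) gives (c).
\end{proof}

Fix these data and an element $u\in\bT(k')$, and form $t,R,X,Y$ as in \S\ref{sec:cosets}. Let $\phi=\bigotimes_v\phi_v$ be a product of smooth measures on the sets $Y(k_v)$, where $\phi_v$ is the measure of Lemma \ref{units} at all real places and almost all finite places. Using a Haar measure $dx$ on $R(\A)$, view $\phi$ as a function on $Y(\A)$ and put
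\[
\mathcal{K}_\phi(x,y)=\sum_{\delta\in Y(k)}\phi(x^{-1}\delta\theta(y)),\qquad
I(\phi)=\int_{R(k)\backslash R(\A)}\mathcal{K}_\phi(x,x)\,dx .
\]
The sum is locally finite, the quotient is compact by (A3), and $I(\phi)$ does not depend on $dx$. The case $r=1$ defines $I(f)$ for a product $f$ of measures on the sets $X(k_v)$. The next two lemmas apply to it as well.

\subsection{Stabilization}

For each $a\in\fc_X(k)$, fix Haar measures on the groups $S_a(k_v)$, almost all of which give the maximal compact subgroup volume one. We use the same measures for $X$ and for $Y$.

\begin{lemma}\label{stabilization}
Suppose that, at a finite place $w$, the measure $\phi_w$ is as in Lemma \ref{small}, and the tori $S_a$ for $a\in\omega$ are anisotropic over $k_w$. Then
\[
I(\phi)=\sum_{a\in\fc_X(k)\cap\omega}C(a)\prod_v\SO_a(\phi_v),\qquad
C(a)=\operatorname{vol}\bigl(S_a(k)\backslash S_a(\A)\bigr)\frac{|\ker\ell_{S_a}|}{|H^1(k_w,S_a)|}>0 .
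\]
Only finitely many terms are nonzero. The constant $C(a)$ is the same for $X$ and for $Y$.
\end{lemma}

\begin{proof}
Only points over $\omega$ contribute to $I(\phi)$. Unfolding the integral gives a finite sum
\[
I(\phi)=\sum_a\operatorname{vol}\bigl(S_a(k)\backslash S_a(\A)\bigr)\sum_{\delta\in Y_a(k)/R(k)}\ \prod_vO_\delta(\phi_v),
\]
where $O_\delta$ denotes the orbital integral. Fix $a\in\fc_X(k)\cap\omega$ and write $S=S_a$.

\emph{If $Y_a$ has points over every $k_v$, then it has a $k$-point.} Take $y\in Y_a(\bar k)$, and choose a continuous cochain $g_\sigma\in R(\bar k)$ with $\sigma(y)=y\cdot g_\sigma$. The stabilizer of $y$, with the Galois action $s\mapsto g_\sigma\sigma(s)g_\sigma^{-1}$, is $S$. The elements $g_\sigma\sigma(g_{\sigma'})g_{\sigma\sigma'}^{-1}$ form a $2$-cocycle in $S$. Its class does not depend on the choice of $g$. Over each $k_v$ a local point lets us choose $g$ to be a coboundary, so this class is locally trivial. By (A5) it is trivial, and we may take $g$ to be a $1$-cocycle.

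We can still multiply $g$ on the left by any $1$-cocycle in $S$. At each real place, some local cocycle in $S$ turns $g$ into a coboundary. Since $\ell_S$ is onto, we can make $g$ a coboundary at all real places at once. By (A1), $g_\sigma=x^{-1}\sigma(x)$ for some $x\in R(\bar k)$, and $y\cdot x^{-1}$ is a rational point.

\emph{Counting orbits.} If $Y_a(k)$ is empty, we have just shown that some $\SO_a(\phi_v)$ vanishes, so $a$ contributes to neither side. Otherwise fix $\delta_0\in Y_a(k)$. The orbits on $Y_a(k)$ are then classified by the kernel of $H^1(k,S)\to H^1(k,R)$, and similarly over each $k_v$. By (A1), a class lies in the global kernel exactly when its localizations lie in the local kernels, and the local kernel at $w$ is all of $H^1(k_w,S)$. So, by (A5), each family of local orbits at the places $v\neq w$, almost all equal to the orbit of $\delta_0$, comes from exactly $|\ker\ell_S|$ global orbits.

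For almost all $v$, the integral points of $Y_a$ form a single $R(\cO_v)$-orbit, by Lang's theorem and smoothness. At such $v$ only the orbit of $\delta_0$ meets $\supp\phi_v$, and its orbital integral is $1$. At $w$, all orbital integrals equal $\SO_a(\phi_w)/|H^1(k_w,S)|$. Summing over the families of local orbits gives the formula.
\end{proof}

\subsection{The recurrence}

\begin{lemma}\label{recurrence}
Fix $s\in T_H(F_r)$ and the measures $\phi_v$ for $v\neq v_0$. Put $\phi^{(n)}=D_{r,s^nu}\otimes\bigotimes_{v\neq v_0}\phi_v$. There is a polynomial $P=\sum_jP_jz^j$ with $P_0\neq0$ such that $\sum_jP_jI(\phi^{(n+j)})=0$ for all $n\in\mathbb{Z}$.
\end{lemma}

\begin{proof}
Choose a compact open subgroup $Q$ of the adelic points of $R$ away from $v_0$ such that $\bigotimes_{v\neq v_0}\phi_v$ is left $Q$-invariant. This is possible because the measures at the real places are invariant. Let $V$ be the space of functions on $R(k)\backslash R(\A)/Q$ that transform under $J_{H,r}$ by $\rho_r\circ\pi$. It is finite-dimensional by (A3).

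The measure $D_{r,s}$ on $H_r=R(k_{v_0})$ acts on $V$ by right translations. By Lemma \ref{lift}, the resulting operator $M$ is invertible, its inverse being given by $D_{r,s^{-1}}$. For each $y$, the identities $D_{r,s^nu}=e_{H,r}D_{r,s^nu}$ and $D_{r,s^{n+1}u}=D_{r,s}D_{r,s^nu}$ give
\[
\mathcal{K}_{\phi^{(n)}}(\cdot,y)\in V,\qquad\mathcal{K}_{\phi^{(n+1)}}(\cdot,y)=M\,\mathcal{K}_{\phi^{(n)}}(\cdot,y).
\]
Let $P$ be the characteristic polynomial of $M$. Then $\sum_jP_j\mathcal{K}_{\phi^{(n+j)}}=0$, and we integrate this over the diagonal.
\end{proof}

\section{End of proof}\label{sec:end}

We now prove Proposition \ref{key}. By Lemma \ref{lift}(b), the images of $D_{r,u}$ and $D_{Nu}$ in $\fc(F)$ are weakly continuous in $u$. By Lemma \ref{model}(c) we may therefore assume that $u\in\bT(k')$. We keep the notation of Section \ref{sec:global}.

By Lemma \ref{dictionary}, we must show that
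\begin{equation}\label{goal}
\SO_a(D_{r,u})=\SO_a(D_t)
\end{equation}
for all $a\in\fc_X(F)$. If $X_a(F)$ is empty, both sides vanish by \eqref{norm}. Since the densities are continuous, it is enough to find, in any nonempty open set $\Omega$ of regular elements of $X(F)$, one element $\gamma$ such that \eqref{goal} holds for $a=c(\gamma)$.

\subsection{Choice of a global element}

Choose a finite extension of $k'$ that splits $\bH$ and over which $t$ is the product of a central element and an element of $\bH$. Let $w$ and $w'$ be distinct finite places of $k$, different from $v_0$, which split completely in this extension. Let $\Sigma$ be a finite set of finite places, containing $w$ and $w'$ but not $v_0$, such that Lemma \ref{units}(b) applies at every finite place outside $\Sigma\cup\{v_0\}$.

For $v\in\Sigma$, let $\Omega_v$ be the set of regular $\gamma\in X(k_v)$ with $Y_{c(\gamma)}(k_v)\neq\emptyset$. It is open, since $c_r$ is a submersion over $\fc_X$. It is nonempty, since it contains the regular elements of the form $m^rt=N(mu)$ with $m\in(\bT\cap\bH)(k_v)$. At $w$ and $w'$ the algebra $k'$ splits, so by \eqref{product} the set $\Omega_v$ consists of all regular elements. Moreover, $X(k_w)$ is a central translate of $\bH(k_w)$, and $\bH$ has an anisotropic maximal torus over $k_w$ \cite[Theorem 6.21]{PR94}. So the regular elements of $X(k_w)$ with anisotropic centralizer in $\bH$ form a nonempty open set.

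By (A2), there is $\gamma\in X(k)$ such that:
\begin{itemize}
\item $\gamma\in\Omega$ at $v_0$, and $\gamma\in\Omega_v$ for $v\in\Sigma\setminus\{w'\}$;
\item the centralizer of $\gamma$ in $\bH$ is anisotropic at $w$;
\item $\gamma\in\bH(\cO_v)t$ at every finite place outside $\Sigma\cup\{v_0\}$.
\end{itemize}
Being regular, $\gamma$ also lies in $\Omega_{w'}$. Put $a=c(\gamma)$. Note that $\gamma$ is not required to be elliptic, or to be a norm, at $v_0$.

\subsection{Running the recurrence backwards}

For $v\neq v_0$, choose a matching pair $(\phi_v,f_v)$ as follows. For $v\in\Sigma$ use Lemma \ref{small} at the point $a$, and for $v\notin\Sigma$ use Lemma \ref{units}. Then $\SO_a(f_v)\neq0$ for all $v\neq v_0$. Outside $\Sigma$ this is because $f_v$ is a nonnegative measure whose density is positive at $\gamma$.

Let $\omega$ be the neighborhood of $a$ used at $w$. Consider the points of $\fc(k)$ that lie in $c_r(\supp D_{r,u})\cup c(\supp D_t)$ at $v_0$, in $\omega$ at $w$, and in $c(\supp f_v)$ at all other places. There are finitely many, because $\fc(k)$ is closed and discrete in $\fc(\A)$. After shrinking $\omega$ and choosing $(\phi_w,f_w)$ again, we may assume that there is no such point other than $a$.

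Choose $s\in T_H(F)$ contracting. Then $N(s^nu)=s^{rn}t$. Put
\[
d_n=I\Bigl(D_{r,s^nu}\otimes\bigotimes_{v\neq v_0}\phi_v\Bigr)-I\Bigl(D_{s^{rn}t}\otimes\bigotimes_{v\neq v_0}f_v\Bigr).
\]
Lemma \ref{stabilization}, together with the matching away from $v_0$, gives
\begin{equation}\label{difference}
d_n=\sum_{a'\in\fc_X(k)\cap\omega}C(a')\,\bigl(\SO_{a'}(D_{r,s^nu})-\SO_{a'}(D_{s^{rn}t})\bigr)\prod_{v\neq v_0}\SO_{a'}(f_v).
\end{equation}
For large $n$, both $s^nu$ and its norm are contracting, so $d_n=0$ by Lemma \ref{elementary}. By Lemma \ref{recurrence}, each of the two terms defining $d_n$ satisfies a linear recurrence whose polynomial has nonzero constant term. So does $d_n$, for the product of the two polynomials. Such a recurrence expresses $d_n$ in terms of later values, and descending induction gives $d_0=0$.

For $n=0$, only $a'=a$ can contribute to \eqref{difference}, and $C(a)\prod_{v\neq v_0}\SO_a(f_v)\neq0$. This proves \eqref{goal}, and hence Proposition \ref{key}, Theorem \ref{bernstein} and Theorem \ref{main}. \qed

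\end{document}
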